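\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Tsirelson's theorem for almost commuting matrices]
{Operator entropy, modular theory and Tsirelson's theorem for almost commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
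This paper determines which powers of the dimension are allowed in an approximate
form of Tsirelson's theorem. Our main result is that if two families of $d\times d$
measurements commute up to $o(d^{-c})$ in norm, for any fixed $c>0$, then their
correlations in every state approach the tensor product correlations. The statement is
false for $c=0$. We use an operator valued entropy, together with the modular group
of the state, which makes up for the absence of a trace. As a corollary, an
$\epsilon$-commuting strategy which beats the tensor product value of a nonlocal game
by a fixed amount must have dimension superpolynomial in $1/\epsilon$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the stability of Tsirelson's theorem \cite{SW}, which says that
two commuting families of measurements on $\C^d$ give only those correlations which can
be obtained on a tensor product. Suppose that the families commute only up to an error
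$\epsilon$ in operator norm. How small must $\epsilon$ be, in terms of $d$, for the
conclusion to remain approximately true?

Some dependence on $d$ is necessary. Ozawa \cite{Oz} showed that asymptotically
commuting matrices reproduce all commuting operator correlations, and Coudron and
Vidick \cite{CV} gave a quantitative construction. By the theorem of Ji, Natarajan,
Vidick, Wright and Yuen \cite{JNVWY}, some of these correlations are not limits of
tensor product correlations. In the positive direction, the closest work known to us
is that of Xu, Renou and Klep \cite{XRK}. Under two formulations of almost commutation
for subalgebras of $M_d(\C)$, they move one family into the commutant of the other,
with an error $O(d^2\epsilon)$.

{\bf We prove that $\epsilon=o(d^{-c})$ is sufficient for every $c>0$.} Nothing is
assumed about the state or about the algebras which the measurements generate. Thus
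the admissible exponents are exactly the positive ones. The precise statements are
Theorem \ref{main}, for norms, and Corollary \ref{corr}, for correlations. Our constants
are not effective, and we do not locate the threshold within the subpolynomial range.

We do not perturb the given matrices. Instead we consider channels which almost
commute with the second family, and attach to each an entropy which is at most
$\log d$. If a unitary cannot be transferred to the environment of such a channel, then
applying that unitary at random increases the entropy. This is an analogue of the entropy
criterion for random walks \cite{KV}. The difficulty is that the increase can be
repeated only while the state stays put, and a general state is not invariant under any useful
unitaries. Haagerup's reduction theorem \cite{HJX} supplies unitaries which almost
preserve it, but the accuracy is independent of $d$. A rare excursion may therefore lose
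entropy of order $\log d$.

{\bf The main technical step is to bound this loss independently of the dimension.}
We treat a lower bound for the entropy as a Hamiltonian, and filter the unitaries in
its frequencies. The result is that multiplying the permitted commutator by $T$ buys
entropy proportional to $T$. On the other hand, when $\epsilon\le d^{-c}$ there are
scales at which it can buy only $O(\log T)$.

Section 2 records the results we quote. The entropy is introduced in Section 3, and
Section 4 contains the finite dimensional estimates. Modular theory enters in Section 5,
where the main theorem is proved. The last Section discusses sharpness.

\section{Background}

\subsection{Tensor norms and correlations}
Let $\F_n$ be the free group on $n$ generators, and let
$p=\sum c_{v,w}(v,w)\in\C[\F_n\times\F_n]$. For $n$-tuples $a,b$ of unitaries on the
same space, commuting or not, we write
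$$p(a,b)=\sum c_{v,w}\,v(a)w(b).$$
The norm of $p$ in $C^*(\F_n)\otimes_{\min}C^*(\F_n)$ is denoted by $\|p\|_{\min}$.
As $C^*(\F_n)$ is residually finite dimensional \cite{BO}, this is the supremum of
$\|p(a\otimes1,1\otimes b)\|$ over all tuples of unitary matrices.

A {\bf measurement} is a finite family of positive operators with sum $1$. Once the
numbers of measurements and outcomes are fixed, $C_{qa}$ denotes the closure of the
set of arrays $\psi(P^x_i\otimes Q^y_j)$, where $P^x,Q^y$ are measurements on finite
dimensional spaces and $\psi$ is a state. It is a compact convex set.

\begin{thm}[\cite{Ki}]\label{kirch}
If $D$ is an $\ell^\infty$-product of matrix algebras, then
$D\otimes_{\max}C^*(\F_n)=D\otimes_{\min}C^*(\F_n)$.
\end{thm}

Kirchberg states this for the algebra of all bounded operators on a Hilbert space. It
passes to $D$, which is the range of a conditional expectation on such an algebra.

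\subsection{Two matrix inequalities}
The function $f(x)=-x\log x$ has the representation
\begin{equation}\label{integral}
f(x)=\int_0^\infty\Big(1-\frac{s}{x+s}-\frac{x}{1+s}\Big)\,ds,\qquad x\ge0,
\end{equation}
and so is operator concave. Hence $f(\Psi(J))\ge\Psi(f(J))$ for $J\ge0$ and every
unital completely positive (u.c.p.) map $\Psi$. This is the operator Jensen inequality
\cite{Ch}. We also use the Powers--St{\o}rmer inequality \cite{PS}, namely
$\|X-Y\|_2^2\le\|X^2-Y^2\|_1$ for positive matrices $X,Y$.

\subsection{Haagerup's reduction theorem}
Let $\omega$ be a faithful normal state on a von Neumann algebra $M$, with modular
group $\sigma$. Give $G=\Z[1/2]\subset\R$ the discrete topology and put
$\cR=M\rtimes_\sigma G$. This algebra is generated by $M$ and unitaries $\lambda_g$ with
$\lambda_gx\lambda_g^*=\sigma_g(x)$. The canonical normal expectation $E:\cR\to M$
maps $\lambda(G)''$ to the scalars. The following is \cite[Theorem 2.1]{HJX}, with the
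description of the subalgebras given in its proof.

\begin{thm}\label{reduction}
There are positive invertible elements $k_i\in\lambda(G)''$, $i\ge1$, such that
$\omega_i(y)=\omega(E(k_iy))$ are faithful normal states on $\cR$ whose centralisers
$\cR_i$ increase and have $\sigma$-weakly dense union.
\end{thm}

\section{An operator valued entropy}

\noindent{\bf Notation}. We fix $H=\C^d$. All other Hilbert spaces in this Section
and the next are finite dimensional, unless we say otherwise. An operator on one tensor
factor also denotes its amplification. For a state $\psi$ we put
$\|x\|_\psi=\psi(x^*x)^{1/2}$, where $x$ may map into another space.

We also fix unitaries $b_1,\dots,b_n$ on $H$ and a number $\rho>0$. For
$x:H\otimes K_1\to H\otimes K_2$ set
\begin{equation}\label{seminorm}
L(x)=\rho^{-1}\max_j\|b_jxb_j^*-x\|.
\end{equation}
This seminorm vanishes on operators of the form $1_H\otimes z$. It satisfies
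$L(x^*)=L(x)$ and $L(xy)\le L(x)\|y\|+\|x\|L(y)$, and $L(e^{ih})\le L(h)$ when $h=h^*$.

\begin{defn}
Let $A:H'\to H\otimes K$ be an isometry and let $e_{ik}$ be matrix units for $B(H)$.
The Choi matrix and the {\bf entropy operator} of $A$ are
$$J_A=\sum_{i,k}e_{ik}\otimes A^*e_{ik}A\in M_d\otimes B(H'),\qquad
S(A)=(\Tr\otimes\id)f(J_A)\in B(H').$$
\end{defn}

Note that $J_A\ge0$ and $(\Tr\otimes\id)J_A=1$.

\begin{lemma}\label{basic}
We have $S(A)\le\log d$ and $S(1_H)=-\log d$. If $W:H''\to H'\otimes K'$ is an isometry,
then $S((A\otimes1)W)\ge W^*(S(A)\otimes1)W$.
\end{lemma}

\begin{proof}
Jensen's inequality for $d^{-1}\Tr\otimes\id$ gives $d^{-1}S(A)\le f(1/d)$. The matrix
$J=J_{1_H}$ is $d$ times a projection, so $f(J)=-(\log d)J$. The last statement is
Jensen's inequality for the u.c.p. map $\id\otimes W^*(\,\cdot\otimes1)W$, which takes
$J_A$ to $J_{(A\otimes1)W}$.
\end{proof}

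Let $A,B:H'\to H\otimes K$ be isometries. Their {\bf mixture} is the isometry
$$A\boxplus B=2^{-1/2}(A\otimes e_1+B\otimes e_2):H'\to H\otimes K\otimes\C^2,$$
whose Choi matrix is $(J_A+J_B)/2$. For a contraction $z\in B(K)$ put
$t_z=2-A^*zB-B^*z^*A$, so that $0\le t_z\le4$. For a state $\psi$ on $B(H')$ define
\begin{equation}\label{distance}
D_\psi(A,B)^2=\min_{z\in U(K)}\|A-zB\|_\psi^2=\min_{\|z\|\le1}\psi(t_z).
\end{equation}
The two minima agree because the unitaries are the extreme points of the unit ball.
The second shows that $D_\psi^2\le2$, and that $D_\psi$ is unchanged when $K$ is
enlarged. This is the Bures distance in Uhlmann's form \cite{Uh}.

\begin{prop}\label{pinsker}
Let $\Gamma=S(A\boxplus B)-\frac12(S(A)+S(B))$. Then for every state $\psi$,
$$\psi(\Gamma)\ge\tfrac1{25}D_\psi(A,B)^4.$$
\end{prop}

\begin{proof}
Put $J=(J_A+J_B)/2$, $Z=(J_A-J_B)/2$ and $R_s=(J+s)^{-1}$. Let $\xi\in M_d\otimes B(H')$
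be the identity tensored with the square root of the density matrix of $\psi$. Then
$\Tr(\xi J\xi)=1$.

Write $A\zeta=\sum_ke_k\otimes A_k\zeta$, and define $\tilde A:\C^d\otimes H'\to K$ by
$\tilde A(e_k\otimes\zeta)=A_k\zeta$. Then $J_A=\tilde A^*\tilde A$, and similarly for
$B$. With $X=\tilde A\xi$ and $Y=\tilde B\xi$ we have $\|A-zB\|_\psi=\|X-zY\|_2$.
Since $\|YX^*\|_1=\|\,|Y|\,|X|\,\|_1\ge\Tr(|Y|\,|X|)$, the Powers--St{\o}rmer inequality gives
\begin{equation}\label{bures}
D_\psi(A,B)^2=2-2\|YX^*\|_1\le\big\|\,|X|-|Y|\,\big\|_2^2\le2\|\xi Z\xi\|_1.
\end{equation}

Next, $-J\le Z\le J$, so $Z_s=R_s^{1/2}ZR_s^{1/2}$ has norm less than $1$. Therefore
$$\tfrac12\big((J_A+s)^{-1}+(J_B+s)^{-1}\big)=R_s^{1/2}(1-Z_s^2)^{-1}R_s^{1/2}
\ge R_s+R_sZR_sZR_s.$$
By \eqref{integral},
\begin{equation}\label{gap}
\psi(\Gamma)\ge\int_0^\infty s\,\|\xi R_sZR_s^{1/2}\|_2^2\,ds.
\end{equation}

Let $E_s$ be the spectral projection of $J$ for $[s/2,2s]$. For $x,y>0$ we have
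$$\int_{y/2}^{2y}\frac{ds}{x+s}+\int_{x/2}^{2x}\frac{ds}{y+s}=\log4.$$
As $Z$ vanishes on $\ker J$, comparing entries in an eigenbasis of $J$ shows that
$$Z=\frac1{\log4}\int_0^\infty(R_sZE_s+E_sZR_s)\,ds.$$
Also $\int_0^\infty(J+s)E_s\,ds/s=(\log4+\frac32)J\le3J$. The Cauchy--Schwarz inequality
and \eqref{gap} now give
$$\|\xi Z\xi\|_1\le\frac2{\log4}\int_0^\infty\|\xi R_sZR_s^{1/2}\|_2\,
\|R_s^{-1/2}E_s\xi\|_2\,ds\le\frac{2\sqrt3}{\log4}\,\psi(\Gamma)^{1/2}.$$
We combine this with \eqref{bures} and use $48/(\log4)^2<25$.
\end{proof}

We have no useful bound on $L(\Gamma)$. The next result replaces $\Gamma$ by a smaller
operator for which there is one.

\begin{cor}\label{minorant}
Suppose $H'=H\otimes\C^N$, and let $\phi$ be a state on $B(H')$. There is a
self-adjoint $g\in B(H')$ with
$$S(A\boxplus B)\ge\tfrac12(S(A)+S(B))+g,$$
$$\|g\|\le1,\qquad L(g)\le L(A)+L(B),\qquad\phi(g)\ge\tfrac1{25}D_\phi(A,B)^4.$$
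\end{cor}

\begin{proof}
Put $\beta=D_\phi(A,B)^2\le2$ and $g_z=(2\beta t_z-\beta^2)/25$ for $\|z\|\le1$. Every
$g_z$ has the last three properties, since $\phi(t_z)\ge\beta$ and
$L(t_z)\le2(L(A)+L(B))$. By Proposition \ref{pinsker} and the inequality
$x^2\ge2\beta x-\beta^2$, we have $\max_z\psi(\Gamma-g_z)\ge0$ for every state $\psi$.
The function $\psi(\Gamma-g_z)$ is affine in each variable, so the minimax theorem
gives one $z$ for which $\Gamma\ge g_z$.
\end{proof}

\section{Scales at which the entropy grows slowly}

\subsection{Almost maximal entropy}
Fix a state $\omega$ on $B(H)$ and a number $0<\nu\le1$.

\begin{defn}\label{pairs}
An {\bf admissible pair} $(V,h)$ consists of an isometry $V:H\to H\otimes K$, for some
$K$, and a self-adjoint $h\in B(H)$ with $h\le S(V)$. Its {\bf size} is
$\max\{L(V),L(h),\nu\|h\|\}$. We let $F(r)$ be the supremum of $\omega(h)$ over the
admissible pairs of size at most $r$.
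\end{defn}

Throughout this Section we assume that a pair of size at most $1$ exists, and that for
some $\Delta>0$,
\begin{equation}\label{slow}
F(r)\le F(1)+\Delta(1+\log r),\qquad r\ge1.
\end{equation}
We fix $(V,h)$ of size at most $1$ with $\omega(h)\ge F(1)-1$. We also fix a state
$\gamma$ on $M_N$, and put
$$H'=H\otimes\C^N,\qquad\phi=\omega\otimes\gamma,\qquad\ell=1+\log(1/\nu).$$
The letter $C$ denotes constants depending {\bf only} on $\Delta$.

\begin{lemma}\label{nogain}
Let $r\ge1$, let $A:H'\to H\otimes K$ be an isometry, and let $g\in B(H')$ be
self-adjoint. If $L(A),L(g),\|g\|\le r$ and $S(A)\ge h+g$, then $\phi(g)\le C(1+\log r)$.
\end{lemma}

\begin{proof}
Let $\iota:H\to H'\otimes\C^N$ be given by tensoring with a purification of $\gamma$, so
that $L(\iota)=0$. By Lemma \ref{basic}, the pair $((A\otimes1)\iota,\,h+\iota^*g\iota)$
is admissible. Its size is at most $2r$. Hence $\omega(h)+\phi(g)\le F(2r)$, and we apply
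\eqref{slow}.
\end{proof}

To use this Lemma we need to complete contractions to isometries, while keeping track of $h$.

\begin{lemma}\label{complete}
Let $G:H'\to H'\otimes K$ satisfy $\|G\|\le\theta<1$, and put $q=(1-G^*G)^{1/2}$. The
isometry $\hat G:\zeta\mapsto G\zeta\oplus q\zeta$ from $H'$ to $H'\otimes(K\oplus\C)$
satisfies
$$L(\hat G)\le\frac{2L(G)}{\sqrt{1-\theta^2}},\qquad
\hat G^*h\hat G\ge h+\re\big(G^*[h,G]\big)-\frac{\theta^3\|[h,G]\|}{\sqrt{1-\theta^2}}.$$
\end{lemma}

\begin{proof}
The power series for $(1-x)^{1/2}$ and the Leibniz rule give
$\|[h,q]\|\le\theta(1-\theta^2)^{-1/2}\|[h,G]\|$, and the same estimate for $L(q)$ in
terms of $L(G)$. The operator $\hat G^*h\hat G-h=G^*[h,G]+q[h,q]$ is self-adjoint, so we
may take real parts. Finally $\re(q[h,q])=\frac12[q-1,[h,q]]$ and $\|q-1\|\le\theta^2$.
\end{proof}

\subsection{Filtering by frequency}
Let $\partial=[h,\cdot\,]$ act on $B(H')$, and let $\alpha_s=e^{is\partial}$, which is
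conjugation by $e^{ish}$. We say that $x$ has {\bf frequencies} in $I\subset\R$ if it is
a sum of eigenvectors of $\partial$ with eigenvalues in $I$. Write
$\|x\|_L=\|x\|+L(x)$. Since $L(h)\le1$, we have $L(\alpha_s(x))\le L(x)+2|s|\,\|x\|$. By
Fourier inversion it follows that, for $k\in C_c^\infty(\R)$ and $\lambda\ge1$,
\begin{equation}\label{multiplier}
\|k(\partial/\lambda)x\|\le C_k\|x\|,\qquad\|k(\partial/\lambda)x\|_L\le C_k\|x\|_L.
\end{equation}
In particular $\|\partial x\|\le C\lambda\|x\|$ if $x$ has frequencies in
$[-2\lambda,2\lambda]$. We fix a real Schwartz function $\chi$ with $\int\chi^2=1$ and
$\chi(0)\ne0$, whose Fourier transform is supported in $[-\frac14,\frac14]$.

The next Lemma says that operators which raise $h$ almost annihilate $\phi$. It is an
approximate form of the spectral condition for ground states; compare \cite{PW}.

\begin{lemma}\label{band}
If $\lambda\ge1$ and $x$ has frequencies in $[\lambda/2,2\lambda]$, then
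$\|x\|_\phi\le C\lambda^{-1/5}\|x\|_L$.
\end{lemma}

\begin{proof}
Assume $\|x\|_L\le1$. Put $y(s)=\lambda^{1/2}\chi(\lambda s)\alpha_s(x)$ and define
$G:H'\to H'\otimes L^2(\R)$ by $(G\zeta)(s)=y(s)\zeta$. The matrix entries of $y$ span a
finite dimensional subspace of $L^2(\R)$, which we take as $K$. We have
$$\|G\|\le1,\qquad\|[h,G]\|\le C\lambda,\qquad
L(G)^2\le\int\lambda\chi(\lambda s)^2L(\alpha_s(x))^2ds\le C.$$

The Fourier transform of $y$ is supported in $[\lambda/4,9\lambda/4]$. Plancherel's
theorem and the Cauchy--Schwarz inequality, applied to each function $y(\cdot)\zeta$, give
$$\int y(s)^*(-iy'(s))\,ds\ge\frac\lambda4G^*G,\qquad y(0)^*y(0)\le\frac\lambda\pi G^*G.$$
The second inequality says that $x^*x\le CG^*G$. In the first, the term in which $\chi$
is differentiated is skew-adjoint, and the other term is $G^*[h,G]$. Thus
$\re(G^*[h,G])\ge\lambda G^*G/4$.

Apply Lemma \ref{complete} to $\theta G$, with $\theta=\lambda^{-1/4}/2$. As
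$\theta^4\lambda\le1$, we obtain an isometry $W$ with $L(W)\le C$ and
$$W^*hW\ge h+\tfrac1{16}\lambda^{1/2}G^*G-C.$$
By Lemma \ref{basic}, $S((V\otimes1)W)\ge W^*hW$. So Lemma \ref{nogain}, with
$r=C\lambda^{1/2}$, gives
$\phi(G^*G)\le C\lambda^{-1/2}(1+\log\lambda)\le C\lambda^{-2/5}$.
\end{proof}

For a unitary which almost preserves $\phi$ we can discard the large negative
frequencies as well. The important point is that the loss $C_\theta$ below does not
depend on $\|h\|$.

\begin{lemma}\label{filter}
For $0<\theta<1$ there is $C_\theta\ge1$, depending only on $\theta$ and $\Delta$, with the
following property. Let $w\in B(H')$ be a unitary with $L(w)\le1$, and suppose that
$$|\phi(w^*tw)-\phi(t)|\le1/C_\theta\quad\text{whenever }0\le t\le1
\text{ and }L(t)\le C_\theta\ell^2.$$
Then there is an isometry $\tilde w:H'\to H'\otimes\C^2$ such that
$$\|\tilde w-w\otimes e_1\|_\phi\le\theta,\qquad L(\tilde w)\le C_\theta,\qquad
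\tilde w^*h\tilde w\ge h-C_\theta.$$
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$, to be chosen below, and put $\kappa=\Lambda^{-1/5}$. The operator
$$w_0=\int\chi(s)^2\alpha_{s/\Lambda^2}(w)\,ds$$
is a contraction with $L(w_0)\le C$. It has frequencies in $[-\Lambda^2,\Lambda^2]$, so
$\|\partial w_0\|\le C\Lambda^2$. Put $y=w-w_0$.

Choose a real even $k_0\in C_c^\infty(\R)$, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Let $k_+(\mu)=k_0(\mu)-k_0(2\mu)$ for $\mu>0$, and let $k_+(\mu)=0$ otherwise.
Then $k_+$ is smooth and supported in $[\frac12,2]$. We have $y=y_0+Y+X$, where
$$y_0=k_0(\partial/\Lambda)y,\qquad Y=\sum_{i\ge1}k_+(\partial/2^i\Lambda)y,\qquad
X=\sum_{i\ge1}k_+(-\partial/2^i\Lambda)y.$$
The operator $v=k_0(\partial/\Lambda)w$ satisfies $\|\partial v\|\le C\Lambda$, and
$y_0=\int\chi(s)^2(v-\alpha_{s/\Lambda^2}(v))ds$. Hence $\|y_0\|\le C/\Lambda$. Applying
Lemma \ref{band} and \eqref{multiplier} to each term of $Y$ and of $X^*$, we get
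$$\|Y\|_\phi\le C\kappa,\qquad\|X^*\|_\phi\le C\kappa.$$
From $X=y-y_0-Y$ we also get $\|X\|_\phi\le C$.

Since $\|h\|\le1/\nu$, at most $C\ell$ terms of $X$ are nonzero, and so
$\|X\|_L\le C\ell$. Consider
$$t=XX^*(\kappa+XX^*)^{-1}=1-\kappa(\kappa+XX^*)^{-1}.$$
Then $0\le t\le1$, $L(t)\le C\ell^2/\kappa$ and $\|(1-t)X\|\le\kappa^{1/2}$. Moreover
$\phi(t)\le\kappa^{-1}\phi(XX^*)\le C\kappa$. Provided $C_\theta$ is large enough in terms of
$\Lambda$, the hypothesis gives $\|tw\|_\phi^2\le\phi(w^*tw)\le C\kappa$. Therefore
$$|\phi(w^*X)|\le\|tw\|_\phi\|X\|_\phi+\|(1-t)X\|\le C\kappa^{1/2}.$$
It follows that $|1-\phi(w^*w_0)|=|\phi(w^*y)|\le C\kappa^{1/2}$.

Now fix $\Lambda$ so that this last bound is at most $\theta^2/4$. Let $\tilde w$ be the
completion of $(1-\theta^2/4)w_0$ given by Lemma \ref{complete}. Then
$$\|\tilde w-w\otimes e_1\|_\phi^2\le2-2(1-\theta^2/4)^2\le\theta^2,$$
and that Lemma gives the other two estimates after enlarging $C_\theta$.
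\end{proof}

\subsection{Transferring unitaries to the environment}

\begin{prop}\label{transfer}
For $0<\delta<1$ there is an integer $T$, depending only on $\delta$ and $\Delta$, with the
following property. Let $u_1,\dots,u_n\in B(H')$ be unitaries with $L(u_j)\le1/T$, and
suppose that
$$|\phi(u_j^*tu_j)-\phi(t)|\le T^{-2}\quad\text{whenever }0\le t\le1
\text{ and }L(t)\le T\ell^2.$$
Then there are an isometry $A:H'\to H\otimes K$ with $L(A)\le2$, and unitaries $z_j$ on
$K$, such that $\|Au_j-z_jA\|_\phi<\delta$ for all $j$.
\end{prop}

\begin{proof}
Put $\theta=\delta/8$ and let $T\ge\max\{C_\theta+2,\,8/\delta^2\}$. A product $w$ of at
most $T$ of the $u_j$ has $L(w)\le1$. By telescoping,
\begin{equation}\label{words}
|\phi(w^*tw)-\phi(t)|\le1/T\quad\text{whenever }0\le t\le1\text{ and }L(t)\le T\ell^2-2.
\end{equation}
In particular Lemma \ref{filter} applies to $w$.

Suppose that the conclusion fails. Put $A_0=V\otimes1_N$. Given $A_{k-1}$, with
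$1\le k\le T$, choose $v_k\in\{u_1,\dots,u_n\}$ with
$D_\phi(A_{k-1}v_k,A_{k-1})\ge\delta$, and set
$$A_k=A_{k-1}\boxplus A_{k-1}v_k.$$
Since $L(A\boxplus B)\le\max\{L(A),L(B)\}$, we have $L(A_k)\le1+k/T\le2$. So the choice is
possible at each step.

For a binary string $s=(s_{k+1},\dots,s_T)$, of length $|s|=T-k$, put
$w_s=v_{k+1}^{s_{k+1}}\cdots v_T^{s_T}$. For $k\ge1$ we then have
$$A_kw_s=A_{k-1}w_{0s}\boxplus A_{k-1}w_{1s}.$$
Apply \eqref{words} to the operators $t_z/4$ belonging to the pair
$A_{k-1},A_{k-1}v_k$. These have $L(t_z/4)\le2$, so \eqref{distance} gives
\begin{equation}\label{separated}
D_\phi(A_{k-1}w_{0s},A_{k-1}w_{1s})^2\ge\delta^2-4/T\ge\delta^2/4.
\end{equation}

We now build the same tree of mixtures from the filtered unitaries. Put
$B_s=(A_0\otimes1)\tilde w_s$ if $|s|=T$, and $B_s=B_{0s}\boxplus B_{1s}$ if $|s|<T$. By
induction on $k=T-|s|$, and up to the order of the tensor factors,
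$$L(B_s)\le1+C_\theta,\qquad\|B_s-A_kw_s\otimes e_1\|_\phi\le\theta.$$
The errors do not accumulate, because the squared error of a mixture is the average of
the two squared errors. Together with \eqref{separated} this gives
$D_\phi(B_{0s},B_{1s})\ge\delta/2-2\theta=\delta/4$.

Let $g_s$ be the operator given by Corollary \ref{minorant} for $B_{0s},B_{1s}$. When
$|s|=T$ we have $S(B_s)\ge\tilde w_s^*h\tilde w_s\ge h-C_\theta$. Consequently
$$S(B_\emptyset)\ge h+g,\qquad\text{where}\quad g=-C_\theta+\sum_{|s|<T}2^{-|s|}g_s.$$
The weights $2^{-|s|}$ have sum $T$. So Lemma \ref{nogain} applies with
$r=2T(1+C_\theta)$, and yields
$$\frac T{25}\Big(\frac\delta4\Big)^4-C_\theta\le\phi(g)
\le C\big(1+\log(2T(1+C_\theta))\big).$$
This is false when $T$ is large enough in terms of $\delta$ and $\Delta$.
\end{proof}

\section{The approximate Tsirelson theorem}

\subsection{The limit algebra}
Fix $c>0$. For $m\ge3$ let $a^{(m)},b^{(m)}$ be $n$-tuples of unitaries in $M_{d_m}$ with
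\begin{equation}\label{sequence}
\|[a_i^{(m)},b_j^{(m)}]\|\le\epsilon_m:=d_m^{-c}/m,
\end{equation}
and let $\omega^{(m)}$ be a state on $M_{d_m}$. Put $\ell_m=\log(1/\epsilon_m)$. Then
$\ell_m\to\infty$ and $\log d_m\le\ell_m/c$.

Let $L_m$ be the seminorm \eqref{seminorm} defined by $b^{(m)}$, with $\rho=1$. Let $F_m$
be the function of Definition \ref{pairs} for $L_m$, $\omega^{(m)}$ and
$\nu=\epsilon_m^2$. After discarding finitely many $m$, the pair $(1,-\log d_m)$ has size at
most $\epsilon_m$. So $F_m$ is nondecreasing on $[\epsilon_m,\infty)$, with values in
$[-\log d_m,\log d_m]$. The next Lemma is where we use the relation between $\epsilon_m$ and $d_m$.

\begin{lemma}\label{scales}
Let $\Delta=8/c$. There is $r_m\in[\epsilon_m,\epsilon_m^{1/2}]$ such that, for every
integer $k\ge0$, some $\rho\in[e^kr_m,e^{2k}r_m]$ satisfies
$$F_m(r\rho)\le F_m(\rho)+\Delta(1+\log r),\qquad r\ge1.$$
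\end{lemma}

\begin{proof}
Let $i_1$ maximise $F_m(e^i\epsilon_m)-\Delta i/2$ over the integers $i\ge0$, and put
$r_m=e^{i_1}\epsilon_m$. Comparison with $i=0$ gives $\Delta i_1/2\le2\log d_m$, so that
$i_1\le\ell_m/2$. Also $F_m(e^ir_m)\le F_m(r_m)+\Delta i/2$ for all integers $i\ge0$.

Now let $i_2$ maximise $F_m(e^ir_m)-\Delta i$ over the integers $i\ge k$. Then
$$F_m(r_m)-\Delta k\le F_m(e^{i_2}r_m)-\Delta i_2\le F_m(r_m)-\Delta i_2/2,$$
so $i_2\le2k$. Take $\rho=e^{i_2}r_m$, and round $\log r$ up to an integer.
\end{proof}

Fix a free ultrafilter $\cU$. A statement holds for {\bf most} $m$ if it holds on a set
in $\cU$. Let $(\pi,\cH,\Omega)$ be the GNS representation of the state
$\omega=\lim_\cU\omega^{(m)}$ on $\prod_mM_{d_m}$. Let $\cA$ consist of the bounded
sequences $(x_m)$ for which there is an integer $q$ with
$$L_m(x_m)\le\ell_m^qr_m\quad\text{for most }m.$$
This is a unital $*$-algebra, and the same condition describes $\cA\otimes M_N$. We put
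$\cM=\pi(\cA)''$, and also write $\omega$ for the vector state of $\Omega$ on $\cM$.

The unitaries $a_j=\pi((a_j^{(m)}))$ lie in $\cM$. The unitaries $b_j=\pi((b_j^{(m)}))$
lie in $\cM'$, because $\ell_m^qr_m\le\ell_m^qe^{-\ell_m/2}\to0$.

\begin{defn}
For a von Neumann algebra $P$, let $\cT(P)\subset P^n$ be the set of tuples
$(\Theta(z_1),\dots,\Theta(z_n))$, where the $z_j$ are unitaries in an
$\ell^\infty$-product $D$ of matrix algebras and $\Theta:D\to P$ is u.c.p.
\end{defn}

\begin{lemma}\label{limit}
For $0<\delta<1$ there is $\eta>0$ with the following property. Let $\gamma$ be a state
on any $M_N$, let $\phi=\omega\otimes\gamma$, and let $u_1,\dots,u_n\in\cM\otimes M_N$ be
unitaries with $\|\phi(u_j^*\cdot u_j)-\phi\|<\eta$. Then there is
$(y_j)\in\cT(\cM\otimes M_N)$ with $\re\phi(u_j^*y_j)>1-\delta^2$ for all $j$.
\end{lemma}

\begin{proof}
Take $T$ from Proposition \ref{transfer} and put $\eta=T^{-2}$. By the Kaplansky density
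theorem each $u_j$ is a strong limit of unitaries $\pi(e^{ix})$ with
$x=x^*\in\cA\otimes M_N$, and such exponentials lie in $\cA\otimes M_N$. The hypothesis is
stable under small perturbations in $\|\cdot\|_\phi$. It therefore suffices to obtain
$\re\phi(u_j^*y_j)\ge1-\delta^2/2$ when each $u_j$ is represented by unitaries $u_j^{(m)}$ with
$L_m(u_j^{(m)})\le\ell_m^qr_m$ for most $m$.

Apply Lemma \ref{scales} with $k=\lceil(q+1)\log\ell_m\rceil$ to obtain $\rho_m$. Then
$$\ell_m^{q+1}r_m\le\rho_m\le e^2\ell_m^{2q+2}r_m.$$
The assumptions of Section 4 hold for $L=L_m/\rho_m$ and $\nu=\epsilon_m^2/\rho_m$. For
most $m$ we have $\rho_m\le1$, $\ell\le1+2\ell_m$ and $L(u_j^{(m)})\le1/T$.

The invariance hypothesis of Proposition \ref{transfer} also holds for most $m$.
Otherwise there would be an index $j$ and, for most $m$, a positive contraction $t_m$
violating it. As $L_m(t_m)\le T(1+2\ell_m)^2\rho_m$, these would define an element of
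$\cA\otimes M_N$, contradicting $\|\phi(u_j^*\cdot u_j)-\phi\|<T^{-2}$.

Thus for most $m$ we obtain isometries $A_m$, and unitaries $z_j^{(m)}$ on spaces $K_m$.
Make arbitrary choices for the other $m$, and put $D=\prod_mB(K_m)$. For $(x_m)\in D$ we
have $L_m(A_m^*x_mA_m)\le4\rho_m\|x_m\|$ for most $m$. Hence
$$\Theta((x_m))=\pi((A_m^*x_mA_m))$$
defines a u.c.p. map into $\cM\otimes M_N$. Finally, $2-2\re\phi(u_j^*\Theta(z_j))$ is the
limit along $\cU$ of $\|A_mu_j^{(m)}-z_j^{(m)}A_m\|^2_{\omega^{(m)}\otimes\gamma}$, and so is at
most $\delta^2$.
\end{proof}

\subsection{Removing the invariance hypothesis}
The unitaries $a_j$ need not come close to preserving $\omega$. We get round this by
passing to the crossed product by the modular group, which the auxiliary matrix algebra
in Lemma \ref{limit} allows us to approximate.

\begin{prop}\label{modular}
Let $e\in\cM$ be the support of $\omega$, and let $M=e\cM e$. Every $n$-tuple of
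unitaries of $M$ lies in the $\sigma$-weak closure of $\cT(M)$.
\end{prop}

\begin{proof}
We use the notation of Theorem \ref{reduction}. The normal map $E$ takes $\cT(\cR)$ into
$\cT(M)$, and the unitaries of $\bigcup_i\cR_i$ are strongly dense in those of $\cR$. So it
is enough to approximate unitaries $v_1,\dots,v_n\in\cR_i$ by elements of $\cT(\cR)$.

For a finite set $I\subset G$, define a u.c.p. map $\Psi_I:M\otimes M_I\to\cR$ by
$$\Psi_I([x_{g,g'}])=|I|^{-1}\sum_{g,g'\in I}\lambda_gx_{g,g'}\lambda_{g'}^*.$$
For $x\in M$ we have $\lambda_gx\lambda_{g'}^*=\lambda_{g-g'}\sigma_{g'}(x)$, and hence
$$\omega_i(\lambda_gx\lambda_{g'}^*)=\omega_i(\lambda_{g-g'})\,\omega(x).$$
So $\omega_i\circ\Psi_I$ is the tensor product of $\omega$ with a state on $M_I$.

The matrix $x_j=[E(\lambda_g^*v_j\lambda_{g'})]_{g,g'\in I}$ is a contraction, being a
compression of $v_j$ in the regular representation. Moreover
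$$\Psi_I(x_j)=\sum_{g\in G}\frac{|I\cap(I+g)|}{|I|}\,E(v_j\lambda_g^*)\lambda_g.$$
Along a F{\o}lner sequence these contractions converge to $v_j$ in
$\|\cdot\|_{\omega\circ E}$, and so strongly.

Let $u_j\in\cM\otimes M_I\otimes M_2$ be a unitary whose upper left corner is $x_j$, for
instance the Halmos dilation. Let $\Psi:\cM\otimes M_I\otimes M_2\to\cR$ be the u.c.p. map
which takes the upper left corner, compresses by $e$, and applies $\Psi_I$. Then
$\phi=\omega_i\circ\Psi$ has the form $\omega\otimes\gamma$, and
$$\beta^2:=\max_j\big(2-2\re\omega_i(v_j^*\Psi(u_j))\big)$$
can be made as small as we please by the choice of $I$.

Represent $\cR$ on the GNS space of $\omega_i$, with cyclic vector $\xi$, and take a
Stinespring dilation $\Psi=W^*\varpi(\cdot)W$. Then
$\|\varpi(u_j)W\xi-Wv_j\xi\|\le\beta$. As $v_j$ is in the centraliser of $\omega_i$, it
follows that for all $y$,
$$|\phi(u_j^*yu_j)-\phi(y)|\le2\beta\|y\|,\qquad
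|\phi(u_j^*y)-\omega_i(v_j^*\Psi(y))|\le\beta\|y\|.$$
Given $\delta$, arrange that $\beta<\min\{\eta/2,\delta^2\}$ and take $(y_j)$ from Lemma
\ref{limit}. Then $(\Psi(y_j))\in\cT(\cR)$, and
$$\|\Psi(y_j)-v_j\|_{\omega_i}^2\le2-2\re\omega_i(v_j^*\Psi(y_j))\le4\delta^2.$$
Since $\omega_i$ is faithful, these contractions converge strongly to $v_j$ as $\delta\to0$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $p\in\C[\F_n\times\F_n]$ and let $c,\delta>0$. There is $\epsilon_0>0$ such that,
for every $d$ and all $n$-tuples $a,b$ of unitaries in $M_d$ with
$$\|[a_i,b_j]\|\le\epsilon_0\,d^{-c}\qquad(1\le i,j\le n),$$
we have $\|p(a,b)\|\le\|p\|_{\min}+\delta$.
\end{thm}

\begin{proof}
If not, there are tuples satisfying \eqref{sequence} for which
$p_m=p(a^{(m)},b^{(m)})$ has norm greater than $\|p\|_{\min}+\delta$. Choose states
$\psi_m$ with $\psi_m(p_m^*p_m)=\|p_m\|^2$. Let $\mu$ be the probability measure on $\F_n$
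proportional to $(4n)^{-|w|}$, and apply the preceding construction to the states
$$\omega^{(m)}(x)=\sum_{w\in\F_n}\mu(w)\,\psi_m\big(w(a^{(m)})^*\,x\,w(a^{(m)})\big).$$
For $u=a_j$ or $a_j^*$ we have $\omega(u^*xu)\le4n\,\omega(x)$ for all positive $x\in\cM$.
Taking $x=1-e$ shows that $e$ commutes with $a_j$. Thus the $a_je$ are unitaries of $M$.

By Proposition \ref{modular} there is a net of tuples $(\Theta(z_j))\in\cT(M)$ converging
weakly to $(a_je)$. Take Stinespring dilations $\Theta=W^*\varpi(\cdot)W$ on $e\cH$. For
$\zeta\in e\cH$,
$$\|\varpi(z_j)W\zeta-Wa_j\zeta\|^2
=2\|\zeta\|^2-2\re\langle a_j\zeta,\Theta(z_j)\zeta\rangle\to0,$$
and likewise for the adjoints. By induction on the length, $\Theta(v(z))\to v(a)e$
strongly for every $v\in\F_n$.

The $b_j$ restrict to unitaries on $e\cH$ which commute with $M$. Hence the map
$x\otimes w\mapsto\Theta(x)w(b)$ extends to a u.c.p. map on $D\otimes_{\max}C^*(\F_n)$;
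see \cite[Section 3.5]{BO}. By Theorem \ref{kirch},
$$\Big\|\sum c_{v,w}\Theta(v(z))w(b)\Big\|
\le\Big\|\sum c_{v,w}\,v(z)\otimes w\Big\|_{D\otimes_{\min}C^*(\F_n)}\le\|p\|_{\min}.$$
In the limit, $\|p(a,b)e\|\le\|p\|_{\min}$.

The state $\psi=\lim_\cU\psi_m$ is dominated by a multiple of $\omega$, and
$\Omega\in e\cH$. So on the $C^*$-algebra generated by the sequences $(a_j^{(m)})$ and
$(b_j^{(m)})$, the state $\psi$ factors through the representation on $e\cH$. Therefore
$\lim_\cU\|p_m\|\le\|p(a,b)e\|\le\|p\|_{\min}$, which is a contradiction.
\end{proof}

\begin{cor}\label{corr}
Fix the numbers of measurements and outcomes, and let $c,\delta>0$. There is
$\epsilon_0>0$ with the following property. If $P^x,Q^y$ are measurements on $\C^d$ with
$\|[P^x_i,Q^y_j]\|\le\epsilon_0d^{-c}$ for all indices, then for every state $\psi$ the
array $\psi(P^x_iQ^y_j)$ lies within $\delta$ of $C_{qa}$.
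\end{cor}

\begin{proof}
Suppose we have counterexamples with $\epsilon_0=1/m$, and let $B$ be the norm
ultraproduct of the corresponding matrix algebras. For self-adjoint $P,Q$ we have
$\|[e^{iP},e^{iQ}]\|\le\|[P,Q]\|$. So by Theorem \ref{main} the exponentials of the
measurement operators define, for a suitable $n$, a $*$-homomorphism
$$\Pi:C^*(\F_n)\otimes_{\min}C^*(\F_n)\to B.$$
By functional calculus the two families of limit measurements lie in the images of the
two factors. A measurement with $k$ outcomes is a u.c.p. map on $\C^k$, so by the
Choi--Effros theorem \cite{BO} each lifts to a measurement in the corresponding factor.

The limit array is therefore given by a state on the minimal tensor product. By
residual finite dimensionality, this state is a weak$^*$ limit of convex combinations of
vector states of finite dimensional product representations. Hence the limit array is in
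$C_{qa}$, a contradiction.
\end{proof}

\section{Concluding remarks}

\subsection{Nonlocal games}
The winning probability in a two player game is a linear function of the array
$\re\psi(P^x_iQ^y_j)$, and the tensor product value is its maximum on $C_{qa}$. Fix a game
and $\delta>0$. Let $d(\epsilon)$ be the least dimension of an $\epsilon$-commuting
strategy which exceeds this value by $\delta$. Corollary \ref{corr} gives
$d(\epsilon)\ge(\epsilon_0/\epsilon)^{1/c}$ for every $c>0$, with $\epsilon_0$ independent
of $\epsilon$. Thus
$$\lim_{\epsilon\to0}\frac{\log d(\epsilon)}{\log(1/\epsilon)}=\infty.$$
By \cite{JNVWY} and \cite{CV}, there are a game and a $\delta$ for which $d(\epsilon)$ is
finite for all $\epsilon>0$.

\subsection{Sharpness}
Theorem \ref{main} fails for $c=0$. Indeed its conclusion can fail for commutators of
order $1/\log d$, as we see from a truncation of the kind used in \cite{Oz,CV}.

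By \cite{JNVWY}, together with \cite{Fr,J}, there are $p$, tuples $a,b$ of unitaries on
a Hilbert space with $[a_i,b_j]=0$, and a unit vector $\zeta$, such that
$\|p(a,b)\zeta\|>\|p\|_{\min}$. Write $a_j=e^{ix_j}$ and $b_j=e^{iy_j}$ by the Borel
functional calculus, with $x_j,y_j$ self-adjoint of norm at most $\pi$. We may assume that
$\zeta$ is cyclic for these operators.

Let $P_k$ project onto the span of the vectors obtained from $\zeta$ by words of length
at most $k$ in the $x_j,y_j$, and put $q=R^{-1}\sum_{k<R}P_k$. The $x_j,y_j$ are block
tridiagonal for this filtration, so they commute with $q$ up to $2\pi/R$. The unitaries
$e^{iqx_jq}$ and $e^{iqy_kq}$ therefore commute up to $O(1/R)$. They preserve the range of
$P_R$, which has dimension at most $(2n+1)^R$, and they converge strongly to $a_j$ and
$b_k$ as $R\to\infty$. This proves the assertion.

\subsection{Further questions}
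The exact threshold lies between $1/\log d$ and $d^{-o(1)}$, and we have not determined
it. The estimates of Sections 3 and 4 are effective. The loss occurs in Section 5, where
the Kaplansky density theorem gives no bound on the scale needed to reach a given
degree of invariance. A quantitative substitute for that step would be the natural
way to narrow the gap.

\begin{thebibliography}{JNVWY}

\bibitem[BO]{BO} N. P. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional
approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[Ch]{Ch} M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on
$C^*$-algebras}, Illinois J. Math. 18 (1974), 565--574.

\bibitem[CV]{CV} M. Coudron, T. Vidick, \emph{Interactive proofs with approximately
commuting provers}, Proceedings of ICALP 2015, Springer, 2015.

\bibitem[Fr]{Fr} T. Fritz, \emph{Tsirelson's problem and Kirchberg's conjecture},
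Rev. Math. Phys. 24 (2012), 1250012.

\bibitem[HJX]{HJX} U. Haagerup, M. Junge, Q. Xu, \emph{A reduction method for
noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010),
2125--2165.

\bibitem[JNVWY]{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen,
\emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[J+]{J} M. Junge, M. Navascu\'es, C. Palazuelos, D. P\'erez-Garc\'ia,
V. B. Scholz, R. F. Werner, \emph{Connes' embedding problem and Tsirelson's problem},
J. Math. Phys. 52 (2011), 012102.

\bibitem[KV]{KV} V. A. Kaimanovich, A. M. Vershik, \emph{Random walks on discrete
groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

\bibitem[Ki]{Ki} E. Kirchberg, \emph{Commutants of unitaries in UHF algebras and
functorial properties of exactness}, J. Reine Angew. Math. 452 (1994), 39--77.

\bibitem[Oz]{Oz} N. Ozawa, \emph{Tsirelson's problem and asymptotically commuting
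unitary matrices}, J. Math. Phys. 54 (2013), 032202.

\bibitem[PS]{PS} R. T. Powers, E. St{\o}rmer, \emph{Free states of the canonical
anticommutation relations}, Comm. Math. Phys. 16 (1970), 1--33.

\bibitem[PW]{PW} W. Pusz, S. L. Woronowicz, \emph{Passive states and KMS states for
general quantum systems}, Comm. Math. Phys. 58 (1978), 273--290.

\bibitem[SW]{SW} V. B. Scholz, R. F. Werner, \emph{Tsirelson's problem},
arXiv:0812.4305.

\bibitem[Uh]{Uh} A. Uhlmann, \emph{The ``transition probability'' in the state space of
a $*$-algebra}, Rep. Math. Phys. 9 (1976), 273--279.

\bibitem[XRK]{XRK} X. Xu, M.-O. Renou, I. Klep, \emph{Quantitative Tsirelson's theorems
via approximate Schur's lemma and probabilistic Stampfli's theorems}, arXiv preprint,
2025.

\end{thebibliography}

\end{document}
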